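# A Causal Surrogate with Exponential Convergence for Generically Precessing Binary Black Hole Mergers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The most accurate fast models of gravitational waves from precessing binary black holes are surrogates trained on numerical relativity. The seven-dimensional models, from NRSur7dq2 to NRSur7dq4v2, fit the dynamics at fixed times before the amplitude peak. The merger determines the peak time, so these inspiral fits depend on the future of the binary. We prove that this limits convergence. Consider a leading-order inspiral followed by any analytic merger whose peak time depends on the spin azimuth. Least-squares fits of degree $p$ then leave a mean mismatch of at least $c\,p^{-6/5}$ on waveforms of duration proportional to $p^{8/5}$, even with unlimited exact data. We present a causal surrogate that removes this limit and covers all seven parameters through inspiral, merger and ringdown. For analytic dynamics with polynomially bounded sensitivity and bounded phase-space distortion, it reaches error $\varepsilon$ at duration $T$ with degree $p=O(\ln(T/\varepsilon))$ and $O(p^7\ln p)$ simulations. We verify these hypotheses for orbit-averaged post-Newtonian inspirals with unequal masses. The results are analytical, and the model has not been trained on simulations.

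## I. Introduction

Measuring the masses and spins of a binary black hole (BBH) takes far more waveforms than numerical relativity (NR) can supply. A surrogate model fills the gap by fitting a set of simulations across parameter space. The accuracy it can reach from a given number of simulations depends on which quantities are fitted, and at which stage of each binary's evolution.

Blackman et al. [1] built the first NR surrogate for all seven parameters of a non-eccentric BBH, NRSur7dq2. They aligned the simulations at peak amplitude, fitted the orbital frequency and precession rates as polynomials in the mass ratio $q$ and the current spins, and integrated the resulting differential equations. They found that the orbital phase dominates the error. NRSur7dq4 [2] extended the range from $q\le2$ to $q\le4$. NRSur7dq4v2 [3] improves the ringdown and adds higher modes, but it keeps the peak-aligned dynamics, and its noise-weighted mismatches are comparable to those of NRSur7dq4. A fast neural emulator of NRSur7dq4 is also available [4].

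Replacing time by another independent variable is standard in post-Newtonian (PN) theory [5]. It has been used in non-precessing surrogates, with the radial phase [6], the mean anomaly [7] or the orbital phase [8] as the variable. We borrow from these works the idea of fitting time as a data piece, and from Ref. [8] the use of Chebyshev elements. Mergers are also known to depend on a fast phase: the mean anomaly in eccentric binaries [9], and the in-plane spin direction in precessing ones [10, 11].

Here we show that, with peak alignment, this dependence enters every inspiral fit as a rapidly oscillating function of the parameters. We then construct a surrogate that avoids it. On a common class of systems, the polynomial degree needed for mismatch $\varepsilon$ at all durations up to $T$ satisfies

$$
p\gtrsim\min\{T^{5/8},\varepsilon^{-5/6}\}\quad\text{(peak-aligned)},\qquad
p\lesssim\ln(T/\varepsilon)\quad\text{(causal)}. \tag{1}
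$$

To our knowledge, the lower bound and the resulting exponential separation are new. The improvement over Refs. [1–3] is in the convergence rate of the method. We do not report a trained model or measured mismatches.

## II. Numerical Relativity Data

We set the total mass to one. A binary is described by

$$
z=(x,\chi)\in Z=[-1,1]\times B\times B,\qquad \chi=(\vec\chi_1,\vec\chi_2),
$$

where $B$ is the ball of radius $\chi_{\max}$, and $x$ is an affine function of $q$ or $\ln q$ on a compact range of mass ratios. We write $\nu=q/(1+q)^2$.

Each simulation provides the spins and the vector $h(t)$ of modes with $\ell\le\ell_{\max}$. As in Ref. [1], we write

$$
h=D(R)\,g,
$$

where $R$ rotates the coorbital frame to the inertial frame, $D$ is its Wigner matrix, and $g$ contains the coorbital modes. Spins are expressed in the coorbital frame unless stated otherwise. The orbital phase is $\varphi$, and $\omega=d\varphi/dt$.

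The $N$ simulations start at a common frequency. Their parameters are drawn independently from the probability measure

$$
d\pi\propto\frac{dx}{\sqrt{1-x^2}}\prod_{i=1}^2\frac{d^3\chi_i}{\sqrt{\chi_{\max}^2-|\vec\chi_i|^2}} . \tag{2}
$$

We let $T\ge2$ denote the duration. The positive constants $C$, $c$ and $\rho>1$ may change from line to line. They depend on the physical system and on $Z$, but not on $T$, $N$, $z$ or the degree of the fits. We write $a\asymp b$ when $cb\le a\le Cb$.

## III. Waveform Decomposition

During the inspiral we measure progress by $v=\omega^{1/3}$. If spin-induced oscillations make $v$ non-monotonic, $\omega$ can first be averaged over the preceding half orbit. Neither choice refers to the merger.

Fix a late-inspiral value $v_1$ and start at $v_0=2^{-k}v_1$, so that $T\asymp v_0^{-8}$. We divide each simulation into the following segments:

- $k$ inspiral segments, across each of which $v$ doubles;
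- one segment from $v_1$ to the amplitude peak;
- one ringdown segment of fixed length.

On each segment a clock $u$ advances by one unit. It is linear in $v$ on the inspiral segments and linear in $t$ on the last two. There are $n_s=O(\ln T)$ segments.

The waveform data pieces are $g$ and the rates $\Gamma,\vec\Omega,V$ defined by

$$
\frac{dt}{du}=\Gamma,\qquad \frac{dR}{du}=R\,[\vec\Omega]_\times,\qquad \frac{d\chi}{du}=V . \tag{3}
$$

Here $[\vec\Omega]_\times$ is the matrix of the cross product with $\vec\Omega$, and the orbital rotation is included in $\vec\Omega$. We make two assumptions.

**(H1)** On each segment, the data pieces are functions of $(u,z)$. With the segment shifted to $[0,1]$, they extend holomorphically to a fixed complex neighborhood of $[0,1]\times Z$ and are bounded there by $CT$. For real arguments, $\Gamma\ge c$ and $|h|,|dh/dt|\le C$.

**(H2)** The field $V$ preserves both spin magnitudes.

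Reference [1] also treats the data as functions of the current spins. Assumption (H1) specifies their smoothness, and (H2) neglects horizon absorption.

Let $\Phi_{u,u'}$ map the spins at $u'$ to the spins at $u\ge u'$. For fixed $x$ and spin magnitudes, it is a diffeomorphism of a product of two spheres. Let $\Lambda\ge1$ bound the norm of its derivative and $J\ge1$ bound its Jacobian, uniformly in all arguments. The last two segments do not depend on $T$, so they contribute only constant factors to $\Lambda$ and $J$.

**Proposition.** Suppose the inspiral obeys the orbit-averaged PN equations at any fixed order, with $q\ge q_0>1$ and $v_1$ sufficiently small. Then (H1) and (H2) hold on the inspiral segments, $J\le C$, and $\Lambda\le CT^{C}$.

The proof is in Appendix B.

## IV. Building the Model

We place $p+1$ Chebyshev–Lobatto nodes on each segment, with $p\ge2$. At each node we fit every real component of every data piece by least squares, as a function of $z$ at that node. The fits are polynomials of degree at most $p$ in $x$ and total degree at most $p$ in each spin vector. We then interpolate in $u$ on each segment.

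This uses $O(p\ln T)$ nodes. A fixed number of nodes per orbit, as in Ref. [1], requires of order $T^{5/8}$.

Let $\epsilon_{\rm NR}$ bound the errors in the recorded values of the data pieces, with the recorded $z$ taken as exact. Define $K=(2p+1)(p+1)^6$.

**Lemma.** Suppose that

$$
N\ge 8JK\ln\frac{K n_s(p+1)}{\eta}. \tag{4}
$$

With probability at least $1-\eta$, every fitted data piece has error at most

$$
d=C\sqrt J\,p^4\left(T\rho^{-p}+\epsilon_{\rm NR}\right) \tag{5}
$$

for all $u$ and all $z\in Z$.

*Proof.* We apply the argument of Cohen, Davenport and Leviatan [12] to samples that have been transported by the flow.

Let $\mathbf e(z)$ be the vector formed by an $L^2(\pi)$-orthonormal basis of the fit space. By Appendix A, it has at most $K$ entries and $|\mathbf e(z)|^2\le K$.

For given $x$ and spin magnitudes, $\pi$ is uniform in the spin directions. The states $z_j$ of the simulations at any one node are therefore independent, with density at least $1/J$ relative to $\pi$. Hence $G=\sum_j\mathbf e(z_j)\mathbf e(z_j)^{\mathsf T}$ satisfies $\mathbb E G\ge(N/J)I$.

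The matrix Chernoff bound [13] concerns a sum $G$ of independent positive semidefinite $n\times n$ matrices of norm at most $K$. If $\mathbb EG\ge mI$, then $\lambda_{\min}(G)\le m/2$ has probability at most $ne^{-m/(8K)}$. By Eq. (4) and a union bound, $G\ge NI/(2J)$ at all nodes with probability at least $1-\eta$.

By (H1) and Eq. (A1), a data piece at a node has a polynomial approximant with uniform error $e\le CT\rho^{-p}$. Least squares is an orthogonal projection on the samples. The fit therefore differs from this approximant by at most $e+\epsilon_{\rm NR}$ in root mean square over the samples.

The bound on $G$ converts this to $\sqrt{2J}\,(e+\epsilon_{\rm NR})$ in $L^2(\pi)$, and the bound on $|\mathbf e|$ converts it to $\sqrt{2JK}\,(e+\epsilon_{\rm NR})$ uniformly. Chebyshev interpolation in $u$ multiplies the error by $O(\ln p)$ and adds $CT\rho^{-p}$ [14]. This gives Eq. (5). ∎

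## V. Evaluating the Model

The inputs are the mass ratio, a starting frequency, and the spins at that frequency. We denote surrogate quantities by a subscript $S$.

We first remove from each fitted spin derivative its component along that spin, and set the derivative to zero for a vanishing spin. The true derivative is tangent to the spin spheres, so this step cannot increase the error. It also keeps the surrogate state inside $Z$.

We then integrate Eq. (3) with the fitted rates and set

$$
h_S\big(t_S(u)\big)=D\big(R_S(u)\big)\,g_S\big(u,z_S(u)\big).
$$

The peak time is an output of this calculation. Below we take the integration to be exact.

## VI. Surrogate Errors

### A. The causal surrogate

**Theorem 1.** Assume (H1), (H2) and Eq. (4). With probability at least $1-\eta$, the following holds for all $z\in Z$ and all starting frequencies in the training range. If

$$
E\equiv C\sqrt J\,\Lambda T^2p^4\left(T\rho^{-p}+\epsilon_{\rm NR}\right)\le1, \tag{6}
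$$

then $|h_S(t)-h(t)|\le E$ wherever both waveforms are defined.

*Proof.* Differentiate $\Phi_{u,u'}(\chi_S(u'))$ with respect to $u'$ and integrate from the starting clock value. This gives the Alekseev–Gröbner formula [15],

$$
\chi_S(u)-\chi(u)=\int^{u}\partial_\chi\Phi_{u,u'}\,(V_S-V)\,du',
$$

where the integrand is evaluated on the surrogate trajectory. Thus $|\chi_S-\chi|\le C\Lambda n_sd$.

By (H1) and Cauchy's estimate, the true data pieces have Lipschitz constant at most $CT$ on $Z$. The values of $\Gamma$, $\vec\Omega$ and $g$ along the two trajectories therefore differ by at most $C\Lambda Tn_sd$.

The derivative of $R_SR^{-1}$ has norm $|\vec\Omega_S-\vec\Omega|$. Integrating, and using $n_s^2\le CT$, we obtain

$$
|t_S-t|+\|R_S-R\|+|g_S-g|\le C\Lambda T^2d .
$$

For a large enough constant in Eq. (6), $d$ is smaller than the lower bound on $\Gamma$, so $t_S(u)$ is increasing. Finally, $D$ is unitary and Lipschitz, and $|h|$ and $|dh/dt|$ are bounded. The last inequality therefore bounds $|h_S-h|$ at time $t_S(u)$. ∎

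For signals whose norm is bounded below, the mismatch is at most $CTE$. This includes the small difference in end times. When $J\le C$ and $\Lambda\le CT^C$, error-free data give mismatch at most $\varepsilon$ throughout $Z$ with

$$
p=O\!\left(\ln\frac T\varepsilon\right),\qquad N=O\!\left(p^7\ln\frac p\eta\right). \tag{7}
$$

### B. The peak-aligned surrogate

We now take the inspiral to be of leading PN order. With $s<0$ the time from its formal coalescence,

$$
\omega=\mu(x)f(s),\qquad \mu=\nu^{-3/8},\qquad f=\frac18\left(\frac{|s|}5\right)^{-3/8},\qquad F=\int_s^0 f=\left(\frac{|s|}5\right)^{5/8}.
$$

The face-on signal is $h=Ae^{-2i\varphi}$, with $A\propto\nu\omega^{2/3}$. The spins are fixed in the inertial frame. If $\mathsf R_\theta$ rotates both spins by $\theta$ about $\hat z$, the coorbital spins are

$$
\chi(s)=\mathsf R_{\mu F(s)}\chi_* ,
$$

which defines a label $\chi_*$ for each binary.

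After $v_1$ we allow any merger and ringdown that obey (H1) and (H2). The full system then has $J,\Lambda\le C$, so Eq. (7) applies to it. The peak occurs at a time $s=\tau(x,\chi_*)$. This function is holomorphic near $Z$, since it is obtained by integrating $\Gamma$ along an analytic flow. We assume only that **$\tau$ is not invariant under $\mathsf R_\theta$**.

The method of Ref. [1] makes its fits at fixed $t=s-\tau$. We study its unlimited-data idealization. At every $t$, each data piece is replaced by its exact $L^2(\pi)$ projection $P$ onto polynomials of degree at most $p$ in $x$ and $p'$ in each spin vector. The fitted equations are integrated exactly from the true state at $t=-T$.

We use the flat-spectrum mismatch over the surrogate's time interval,

$$
\mathcal M=\min_{a,b}\frac12\left\|\frac{e^{ia}h(\cdot+b)}{\|h(\cdot+b)\|}-\frac{h_S}{\|h_S\|}\right\|^2 .
$$

The phase shift $a$ is arbitrary. The time shift is restricted to $|b|\le\gamma T$, which allows a fixed fraction of the duration.

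**Theorem 2.** There are positive constants $L,\gamma,c,p_0,p_0'$ with the following property. For all $p\ge p_0$ and $p'\ge p_0'$, the peak-aligned surrogate started at $T=5(2Lp)^{8/5}$ satisfies

$$
\int\mathcal M\,d\pi(x,\chi_*)\ge c\,p^{-6/5}. \tag{8}
$$

If $\tau$ is quadratic in the spins, one may take $p_0'=2$.

The fits miss the delay $\tau$ at early times and resolve it at later times. A single time shift cannot correct both parts of the waveform.

*Proof.* Let $Y=\mu\tau$, let $\bar Y$ be its average over $\mathsf R_\theta$, and put $\kappa=\|Y-\bar Y\|_\pi^2>0$. On $L^2(\pi)$ define

$$
(U_ty)(x,\chi)=y(x,\mathsf R_{-\mu F(t)}\chi),\qquad Q_t=U_t^{-1}(1-P)U_t .
$$

The operator $U_t$ is unitary, so $Q_t$ is an orthogonal projection.

We use only the window $W=[-T,t_1]$ on which $F(t)$ decreases from $2Lp$ to $p/(2L)$. We choose $\gamma T=|t_1|/2$. Set $f_0=f(-T)$ and $\xi=f(t)/f_0$. On $W$,

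$$
|t|\asymp T,\qquad f_0\asymp p^{-3/5},\qquad dt/d\xi\asymp T,
$$

and the range of $\xi$ is independent of $p$.

Appendix C proves two estimates. First, the phase error $\Delta\varphi=\varphi_S-\varphi$ satisfies

$$
|\Delta\varphi|\le Cf_0\ln p,\qquad
\frac{d\Delta\varphi}{d\xi}=-f_0\,(Q_tY)(x,\chi_*)+O(f_0^2\ln^2p), \tag{9}
$$

uniformly on $W\times Z$. Second, if $L$, $p_0$ and $p_0'$ are large enough,

$$
\langle Y,Q_tY\rangle_\pi\ \begin{cases}\ge0.9\,\kappa,&F(t)\ge Lp,\\ \le0.1\,\kappa,&F(t)\le p/L.\end{cases} \tag{10}
$$

*A functional that ignores shifts.* Choose a smooth function $\beta(\xi)$, independent of $p$, consisting of two bumps inside $W$. One is nonnegative, has integral $1$, and lies in $F\ge Lp$. The other is nonpositive, has integral $-1$, and lies in $F\le p/L$. Define

$$
\mathcal I[y]=\int\beta'(\xi)\,y\,d\xi=-\int\beta\,\frac{dy}{d\xi}\,d\xi .
$$

Then $\mathcal I[1]=\mathcal I[\xi]=0$. Equations (9) and (10) give $\langle Y,\mathcal I[\Delta\varphi]\rangle_\pi\ge0.8\kappa f_0-o(f_0)$. By the Cauchy–Schwarz inequality,

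$$
\|\mathcal I[\Delta\varphi]\|_\pi\ge cf_0 . \tag{11}
$$

*From phase error to mismatch.* On $W$ the precession data vanish and the coorbital signal is real. The same is true of their fits, so $h_S=A_Se^{-2i\varphi_S}$ with $A_S$ real. Put

$$
w=\varphi(t+b)-\varphi(t),\qquad \Psi=a+2\Delta\varphi-2w .
$$

For any real $A_S$, the pointwise distance between the normalized signals is at least $A(t+b)|\sin\Psi|/\|h(\cdot+b)\|$. We have $A^2(t+b)\asymp T^{-1/2}$ on $W$ and $\|h(\cdot+b)\|^2\le CT^{1/2}$. Thus

$$
\sqrt{\mathcal M}\ge c\min_{a,b}\|\sin\Psi\|_\xi ,
$$

where $\|\cdot\|_\xi$ is the $L^2(d\xi)$ norm on $W$. We consider two ranges of $b$.

Suppose $|b|\ge\ln^2p$. Then $w$ is monotonic and $|dw/d\xi|\asymp|b|f_0$. Changing the integration variable to $w$ gives

$$
\|\sin(a-2w)\|_\xi\ge c\min(1,|b|f_0)\ge cf_0\ln^2p .
$$

Including $\Delta\varphi$ changes this norm by at most $Cf_0\ln p$. Since $|\mathcal I[\Delta\varphi]|\le Cf_0\ln p$, we obtain $\|\sin\Psi\|_\xi\ge|\mathcal I[\Delta\varphi]|$ for large $p$.

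Suppose instead that $|b|<\ln^2p$. Then $w=b\mu f_0\xi+o(f_0)$, and $\Psi$ varies by $o(1)$ across $W$. Either $|\sin\Psi|\ge1/2$ throughout $W$, or there is an integer $m$ with $|\Psi-m\pi|\le\pi/2$ throughout. In the second case,

$$
\|\sin\Psi\|_\xi\ge\frac2\pi\|\Psi-m\pi\|_\xi\ge c\,|\mathcal I[\Psi]|=2c\,|\mathcal I[\Delta\varphi]|+o(f_0).
$$

In every case $\sqrt{\mathcal M}\ge c|\mathcal I[\Delta\varphi]|-o(f_0)$, uniformly on $Z$. Taking the $L^2(\pi)$ norm and using Eq. (11) proves Eq. (8). ∎

Now require peak-aligned fits with $p\ge p_0$ and $p'\ge p_0'$ to have mean mismatch at most $\varepsilon$ for every duration up to $T$. Theorem 2 implies that either $5(2Lp)^{8/5}>T$ or $cp^{-6/5}\le\varepsilon$. Together with Eq. (7), this proves Eq. (1).

## VII. Discussion and Conclusions

Peak alignment imposes an algebraic convergence rate on long polynomial surrogates, even when the underlying inspiral does not depend on the spins at all. On the same systems, the causal construction converges exponentially from a finite training set. It needs one additional data piece, $dt/du$, and otherwise uses quantities that the simulations already provide.

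A rough estimate suggests that the effect could matter at current lengths. At $|t|=4300$, the leading-order phase remaining until merger changes by about $21$ rad between $q=1$ and $q=4$. Reflection through the orbital plane permits only even azimuthal harmonics in $\tau$. The lowest of these completes more than six cycles across that range, which the cubic fits in $\ln q$ of Ref. [2] cannot follow. While the delay is unresolved, Eq. (9) gives

$$
\Delta\varphi\approx-(\tau-\bar\tau)\,[\omega(t)-\omega(-T)],
$$

where $\bar\tau$ is the azimuthal average of $\tau$. We have not determined $\tau-\bar\tau$ in general relativity. Whether it explains the dominant phase error found in Ref. [1] is an open question, which could be tested with the existing simulations.

Our results have several limits. Assumptions (H1) and (H2) are not derived from Einstein's equations, and the constants have not been evaluated. Theorem 1 includes equal masses, but our bounds on $\Lambda$ and $J$ for precessing PN inspirals require $q\ge q_0>1$. Theorem 2 concerns full polynomial least squares with a leading-order inspiral. It does not cover greedy term selection, Gaussian processes or neural networks. Finally, a longer model still needs longer simulations or hybrid waveforms, although the number required grows only polylogarithmically with duration.

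## Appendix A: Polynomial estimates

We use the Bernstein–Walsh–Siciak theorem [16] in the following form. Let $X\subset\mathbb R^n$ be compact and convex, with complex neighborhood $\mathcal U$. There are $C$ and $\rho>1$ such that every bounded holomorphic function $y$ on $\mathcal U$ satisfies

$$
\min_{\deg y_p\le p}\ \sup_X|y-y_p|\le C\rho^{-p}\sup_{\mathcal U}|y| . \tag{A1}
$$

The measure $\pi$ is the image of the uniform measure on $S^1\times S^3\times S^3$ under coordinate projection and scaling. Our fit space lifts into a rotation-invariant polynomial space on this product. That space has dimension at most $(2p+1)(p+1)^6=K$, because polynomials of degree at most $p$ on $S^3$ have dimension $\sum_{j\le p}(j+1)^2\le(p+1)^3$.

By homogeneity, its reproducing kernel is constant on the diagonal and equals its dimension. Every fit polynomial therefore obeys

$$
\sup_Z|y|^2\le K\|y\|_\pi^2, \tag{A2}
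$$

which is equivalent to $|\mathbf e(z)|^2\le K$.

Write $P=P_xP_\chi$ for the projections in the mass and spin variables, and let $\partial_\theta$ generate $\mathsf R_\theta$. Suppose $y$ is continuous in $x$, and holomorphic in $\chi$ on a fixed complex neighborhood of $B\times B$. Then

$$
\sup_Z\big(|Py|+|\partial_\theta Py|\big)\le C\ln p\ \sup|y| , \tag{A3}
$$

where the supremum on the right includes the complex neighborhood.

To see this, apply Eqs. (A1) and (A2) in the spin variables alone. They give $|P_\chi y-y|\le C(p'+1)^3\rho^{-p'}\sup|y|\le C\sup|y|$. The operator $P_x$ is a Chebyshev partial sum and has uniform norm $O(\ln p)$ [14]. Finally, $\partial_\theta$ commutes with $P$, and Cauchy's estimate bounds $\partial_\theta y$ on a smaller neighborhood.

## Appendix B: Sensitivity of post-Newtonian inspirals

The PN rates and modes are analytic in the mass ratio, and are built from polynomials in the spins, $v$ and $\ln v$ [5]. For small $v_1$, the rate $dv/dt=\frac{32}5\nu v^9[1+O(v^2)]$ has no zeros in a fixed complex neighborhood of each rescaled segment. This gives (H1). The precession equations rotate the spins, which gives (H2).

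In the coprecessing frame, the orbit-averaged equations [5, 17] take the form

$$
\frac{d\chi}{dv}=v^{-4}X_{-4}+\sum_{j=-3}^{0}v^jX_j+O(v), \tag{B1}
$$

where the remainder is bounded together with its first spin derivatives. The fields have three properties.

1. $X_{-4}$ rotates the two spins about $\hat z$ at constant rates. The rates differ by $15(m_1-m_2)/(64\nu)$, which is bounded away from zero.
2. Every $X_j$ is polynomial, tangent to the spin spheres, and invariant under common rotations about $\hat z$.
3. For $j<0$, $X_j$ is odd under the reflection $\chi_{iy}\to-\chi_{iy}$. This reflection is time reversal combined with a half turn about $\hat y$, under which the conservative precession is odd and the function $dv/dt$ is even at these orders.

We use standard averaging [18] for $j=-3,-2,-1,0$ in turn. By properties 1 and 2, the flow of $X_{-4}$ acts periodically on $X_j$. Let $\langle X_j\rangle$ be the average. A finite Fourier series gives the unique zero-mean solution $G_j$ of

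$$
[X_{-4},G_j]=X_j-\langle X_j\rangle .
$$

It has property 2, and by uniqueness it is even under the reflection when $j<0$.

Changing coordinates by the time-one flow of $\pm v^{j+4}G_j$, with the appropriate sign, replaces $X_j$ by $\langle X_j\rangle$. The additional bracket terms have order $v^{j+1}$ or higher, and those of negative order remain odd. The $v$ dependence of the coordinate change adds a term of order $v^{j+3}$, which is never negative. Properties 1–3 thus survive each step. Each coordinate change and its inverse have bounded derivatives.

After four steps, the displayed terms in Eq. (B1) are invariant under independent rotations of the two spins. With $\zeta_i=\chi_{ix}+i\chi_{iy}$, any such polynomial field has the form

$$
\zeta_i'=(a_i+ib_i)\zeta_i,\qquad \chi_{iz}'=e_i .
$$

On fixed spheres, the real coefficients $a_i,b_i,e_i$ depend only on $\chi_{1z}$ and $\chi_{2z}$. Oddness under the reflection forces $a_i=e_i=0$.

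All terms of negative order therefore rotate the spins about $\hat z$ at rates independent of azimuth, and so they preserve area. The remaining terms have bounded divergence. Hence $J\le C$.

The spin dependence of these rotation rates begins at order $v^{-3}$. A tangent perturbation thus obeys

$$
|\delta\chi_z|'\le C|\delta\chi_z|+Cv|\delta\zeta|,\qquad
|\delta\zeta|'\le Cv^{-3}|\delta\chi_z|+C|\delta\zeta| .
$$

The quantity $m=|\delta\chi_z|+v^2|\delta\zeta|$ satisfies $m'\le Cm/v$. Perturbations therefore grow by at most a power of $1/v_0$.

To return to the coorbital frame, we rotate both spins by the accumulated orbital phase. Its spin derivative is the integral of a polynomially bounded quantity, so $\Lambda\le CT^C$. The phase is invariant under common rotations, so this last map is a shear along their orbits and preserves area. This proves the Proposition. ∎

## Appendix C: Estimates for the peak-aligned fits

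**Phase error.** Fix $t\in W$ and $x$, and let $\chi$ lie in a small rotation-invariant complex neighborhood of $B\times B$. The binary with spins $\chi$ at peak-aligned time $t$ has

$$
s=t+\tau\big(x,\mathsf R_{-\mu F(s)}\chi\big).
$$

Since $|dF/ds|=O(f_0)$, the right side is a contraction on the disc $|s-t|\le2\sup|\tau|$ for large $p$. The solution is holomorphic in $\chi$ and satisfies

$$
s=t+\tau\big(x,\mathsf R_{-\mu F(t)}\chi\big)+O(f_0).
$$

Using $f'\asymp f_0/T$, $f''=O(f_0/T^2)$ and $1/T\ll f_0$, we find that the function being fitted is

$$
\omega(t,z)=\mu f(t)+f'(t)\,(U_tY)(z)+O(f_0^2/T). \tag{C1}
$$

The remainder is bounded uniformly on the complex neighborhood.

The coprecessing spins are constant in both the data and the surrogate. The surrogate's coorbital spins are therefore $\mathsf R_{-\Delta\varphi}\chi(t)$, and the exact error equation is

$$
\frac{d\Delta\varphi}{dt}=(P\omega)\big(t,x,\mathsf R_{-\Delta\varphi}\chi(t)\big)-\omega\big(t,x,\chi(t)\big).
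$$

The first term in Eq. (C1) is independent of spin and analytic in $x$, so its fit error is $O(f_0\rho^{-p})$. By Eq. (A3), the other terms contribute $O(f_0\ln p/T)$. Integration gives $|\Delta\varphi|\le Cf_0\ln p$.

Both spin arguments in the error equation consequently differ from $\mathsf R_{\mu F(t)}\chi_*$ by rotations of angle $O(f_0\ln p)$. By Eq. (A3), replacing them with this value changes the right side by $O(f_0^2\ln^2p/T)$. Evaluation at this value is the action of $U_t^{-1}$. Hence

$$
\frac{d\Delta\varphi}{dt}=-f'(t)\,Q_tY+O(f_0^2\ln^2p/T),
$$

which is Eq. (9).

**Late times.** We have $\langle Y,Q_tY\rangle_\pi=\|(1-P)U_tY\|_\pi^2$. Put $x=\cos\alpha$, so that $P_x$ is the Fourier projection onto frequencies of magnitude at most $p$ in $\alpha$.

Since $|\partial_\alpha U_tY|\le C(1+F)$ and $P_\chi$ commutes with $U_t$, Parseval's identity gives

$$
\|(1-P)U_tY\|_\pi\le\frac{C(1+F)}p+\|(1-P_\chi)Y\|_\pi .
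$$

For $F\le p/L$, this is at most $\sqrt{\kappa/10}$ once $L$, $p$ and $p'$ are large. The last term vanishes for $p'\ge2$ when $\tau$ is quadratic in the spins.

**Early times.** Expand $Y-\bar Y=\sum_{k\ne0}Y_k$ in harmonics of $\mathsf R_\theta$. Then $U_tY_k=e^{-ikF\mu}Y_k$.

The function $\mu(\cos\alpha)$ is analytic and nonconstant, so it has finitely many critical points. We can therefore approximate $Y-\bar Y$, to any $L^2(\pi)$ tolerance $\delta$, by a finite sum of smooth functions $y_k$. Each is a multiple of $Y_k$ by an even cutoff in $\alpha$ that vanishes near those points. With $\mu_\alpha=\partial_\alpha\mu$,

$$
U_ty_k=\frac{i}{kF}\left[\partial_\alpha\!\left(\frac{y_ke^{-ikF\mu}}{\mu_\alpha}\right)-e^{-ikF\mu}\,\partial_\alpha\!\left(\frac{y_k}{\mu_\alpha}\right)\right].
$$

The operator $P_x\partial_\alpha$ has $L^2$ norm at most $p$. It follows that

$$
\|PU_t(Y-\bar Y)\|_\pi\le\delta+C_\delta\,\frac{p+1}{F}.
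$$

Choosing $\delta$ small and then $L$ large makes this at most $\sqrt{\kappa/10}$ for $F\ge Lp$.

Finally, $P$ preserves the mutually orthogonal harmonics of $\mathsf R_\theta$. Therefore

$$
\|(1-P)U_tY\|_\pi^2\ge\kappa-\|PU_t(Y-\bar Y)\|_\pi^2\ge0.9\,\kappa .
$$

This completes the proof of Eq. (10). ∎
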